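# ILP resiliency in optimal double-exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** ILP Resiliency asks whether a system $Wx\le b(z)$ with $m$ rows and $n$ integer variables is solvable for every integer point $z$ of a $p$-dimensional polyhedron. Crampton, Gutin, Koutecký and Watrigant proved that it is fixed-parameter tractable in $n+m+p$ when $W$ is unary. We give a new algorithm that lowers the exponent $n^{\Theta(n)}$ of Kannan and Eisenbrand–Shmonin to $(r+1)2^r$, where $r=\operatorname{rank}W$. For unary $W$, the problem is then fixed-parameter tractable in $m+p$, with double-exponential dependence on the parameter. Unless FPT = W[1], this dependence is necessary, neither remaining parameter can be dropped, and the unary hypothesis cannot be removed. We obtain corresponding upper and lower bounds for the Frobenius problem.

## 1. Introduction

An instance of **ILP Resiliency** consists of a nonzero matrix $W\in\mathbb Z^{m\times n}$, a rational affine map $b:\mathbb R^p\to\mathbb R^m$, and a rational polyhedron $Q\subseteq\mathbb R^p$. It is *resilient* if
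$$\forall z\in Q\cap\mathbb Z^p\quad\exists x\in\mathbb Z^n:\quad Wx\le b(z).$$
This is the problem of [5], with the matrices $A$ and $C$ of that paper stacked into $W$. The inequalities defining $Q$ are not counted in $m$. A point $z\in Q\cap\mathbb Z^p$ is a *scenario*, and it is *bad* if no such $x$ exists.

Let $L$ be the input length, and put
$$r=\operatorname{rank}W\le\min(m,n),\qquad \Delta=\max\{2,\max_{i,j}|W_{ij}|\},\qquad \kappa=n+m+p.$$
Logarithms are binary. Inequalities and absolute values of vectors are coordinatewise.

### Previous results

- Kannan [13, 14] and Eisenbrand and Shmonin [8] solve the problem in polynomial time for fixed $n$ and $p$. They recurse on lattice slices using the flatness theorem, and each slice multiplies the number of cases by a power of $m\log\Delta$. The exponent of $m\log\Delta$ in the resulting bound is $n^{\Theta(n)}$. (The expression $(m\log\Delta)^{2^n}$ in [1] is a lower estimate of the cost of these algorithms.)
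- The main theorem of Crampton, Gutin, Koutecký and Watrigant [5] deduces a running time $f(\kappa)L^{O(1)}$ when $W$ is unary. The function $f$ is not made explicit. Since the proof runs the algorithm of [8], it yields nothing better than $2^{n^{\Theta(n)}}$.
- Bach, Eisenbrand, Rothvoss and Weismantel [1] give a pseudopolynomial algorithm with $(m\Delta)^{O(m^2)}$ steps, counting an integer program over $Q$ as one step. The lower bound they record is $(m\Delta)^{\Omega(m)}$, under the Exponential Time Hypothesis (ETH).
- The Frobenius number of $n$ coins can be computed in time $L^{n^{O(n)}}$ [14]. For unbounded $n$, the decision problem is $\Sigma_2^p$-complete [16, 19].

### New results

**Theorem 1.** ILP Resiliency can be decided, and a bad scenario found if one exists, in deterministic time
$$2^{2^{O(r)}}\;m^{2^r}\,(\log\Delta)^{(r+1)2^r}\;p^{O(p)}L^{O(1)}.\tag{1}$$
It can also be decided in time $m^{\mu}(r\Delta)^{O(r\mu)}p^{O(p)}L^{O(1)}$, where $\mu=\min(m,2^r)$.

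Bound (1) is the main result. The second bound is a by-product that recovers the bound of [1] and sharpens it when $r$ is small.

**Corollary 2.** If $W$ is unary, ILP Resiliency can be decided in time $2^{2^{O(r)}}m^{2^r}p^{O(p)}L^{O(1)}$. In particular, it is fixed-parameter tractable in $m+p$, with running time $2^{2^{O(m)}}p^{O(p)}L^{O(1)}$.

This follows from (1) because $(\log\Delta)^E\le(2E)^E\Delta$ for every integer $E\ge1$. Unary *rational* entries are also allowed in [5]. Clearing denominators row by row gives $\log\Delta\le(n+1)\log L$, so in that case the first bound of Corollary 2 holds with $n$ in place of $r$.

**Theorem 3.** Unless FPT = W[1], ILP Resiliency has no algorithm with any of the following running times, where $f$ is any computable function:

- **(a)** $2^{2^{o(\kappa)}}L^{O(1)}$, even if the whole input is unary;
- **(b)** $2^{O(\kappa^{2-\delta})}L^{O(1)}$ for a fixed $\delta>0$, even if $\Delta=2$;
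- **(c)** $f(n+p)L^{O(1)}$, even if the whole input is unary;
- **(d)** $f(\kappa)L^{O(1)}$ for binary input, even if $p=1$.

Moreover:

- **(e)** Unless every NP problem can be solved in time $2^{L^{o(1)}}$, there is no $L^{2^{o(\kappa)}}$ algorithm for binary input, even if $p=1$.

Thus the right parameter dependence in the theorem of [5] is $2^{2^{\Theta(\kappa)}}$, and the power $2$ in the exponent $m^2$ of [1] cannot be lowered. The parameter $p$ cannot be dropped either: with a fixed infeasible inner system, resiliency says that $Q\cap\mathbb Z^p=\emptyset$, which is coNP-hard. We do not determine the constant hidden in $2^{\Theta(\kappa)}$. None of our lower bounds uses ETH, whose refutation has recently been reported (see [17]).

**Theorem 4.** The Frobenius number of $n$ coins can be computed in time $L^{2^{O(n)}}$. Deciding whether it is at least a given number is W[1]-hard with parameter $n$. It cannot be computed in time $L^{2^{o(n)}}$ unless every NP problem can be solved in time $2^{L^{o(1)}}$.

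### Method and credits

The main new ingredient is Lemma 6. It shows that an infeasible integer program has $2^r$ lattice points whose *approximate* slacks and residues already force infeasibility. The proof uses neither flatness nor recursion on the dimension.

Several ideas come from earlier work:

- The parity and midpoint argument goes back to Doignon, Bell and Scarf [7, 2, 20].
- Rounding slacks on a geometric scale goes back to Hayes and Larman [11].
- Storing data in continued fractions is an idea of Nguyen and Pak [18].
- Checking arithmetic modulo small numbers is in the spirit of Fischer and Rabin [9].
- Deriving running-time bounds from FPT ≠ W[1] follows Cai and Juedes [4]; see also Molter [17].

We use standard facts on linear programming and Hermite normal forms [21]. We also use the theorem of Lenstra and Kannan [15, 12]: an integer solution of a linear system with $d$ variables and length $L$ can be found, or shown not to exist, in time $d^{O(d)}L^{O(1)}$.

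## 2. Tightening an infeasible system

In Sections 2–4 we put
$$N=2^r,\qquad T=N^2,\qquad \varepsilon=2^{-T-2},\qquad M=2^{NT},\qquad\Theta=(r\Delta)^r.$$
Every minor of $W$ has absolute value at most $\Theta$. For a set $I$ of rows, let $\Lambda_I=W_I\mathbb Z^n$, a lattice of rank at most $r$. Call $c\in\mathbb Z^I$ *infeasible* if $W_Ix\le c$ has no integer solution. Equivalently, $c+\Lambda_I$ contains no nonnegative vector.

**Lemma 5.** Let $\bar b\in\mathbb Z^m$ be infeasible. There are a set $I$ of $k$ rows, with $1\le k\le N$, and an infeasible $c\in\mathbb Z^I$ with $c\ge\bar b_I$, such that:

1. some $\sigma\in c+\Lambda_I$ has all coordinates in $[-1,r\Theta-1]$;
2. some $\lambda\in\mathbb Z^I_{>0}$ is orthogonal to $\Lambda_I$ and satisfies $\|\lambda\|_1\le k(r+1)\Theta$.

*Proof.* Choose an inclusion-minimal $I$ for which $\bar b_I$ is infeasible. For each $i\in I$, some integer $x^i$ satisfies all the other rows of $I$. Hence every infeasible $c\ge\bar b_I$ has $c_i<W_ix^i$, and we may choose a maximal such $c$.

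By maximality, for each $i\in I$ there is $\sigma^i\in c+\Lambda_I$ whose $i$th coordinate is $-1$ and whose other coordinates are nonnegative. Suppose $\sigma^i-\sigma^j\in2\Lambda_I$ for some $i\ne j$. Their midpoint is then an integer vector in $c+\Lambda_I$ with all coordinates at least $-1/2$, so it is nonnegative. This is impossible, and therefore $k\le|\Lambda_I/2\Lambda_I|\le N$.

*Part 1.* Fix $j\in I$ and let $\sigma=\sigma^j$. For $i\ne j$, put $v=\sigma-\sigma^i$, so that $v_i=\sigma_i+1$. Intersect the column space of $W_I$ with a closed orthant containing $v$. This gives a pointed cone of dimension at most $r$.

Each extreme ray of this cone contains a nonzero $g\in\Lambda_I$ with $\|g\|_\infty\le\Theta$. To see this, let $B$ consist of $r'=\operatorname{rank}W_I$ independent columns of $W_I$. The ray is determined by the vanishing of $r'-1$ independent rows of $B$. Applying $B$ to the vector of signed cofactors of these rows gives, up to sign, a generator whose entries are minors of $W$ or zero.

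By Carathéodory's theorem, $v$ is a nonnegative combination of at most $r$ such generators. If $v_i>r\Theta$, some term $\alpha g$ has $\alpha>1$ and $g_i\ge1$. We claim that $\sigma^i+g\ge0$. This is clear in coordinate $i$ and wherever $g$ is nonnegative. If $g_l<0$, then $g_l>\alpha g_l\ge v_l$, so the integer $\sigma^i_l+g_l$ exceeds $\sigma_l\ge-1$. The claim contradicts infeasibility. Hence $\sigma_i\le r\Theta-1$.

*Part 2.* The lattice $\Lambda_I$ contains no $v\ge0$ with $v_i>0$, since then $\sigma^i+v\ge0$. By rationality, $W_Iu\ge0$ implies $W_iu\le0$ for all real $u$. By Farkas' lemma and Carathéodory's theorem, $-W_i$ is a nonnegative combination of at most $r$ independent rows of $W_I$. Cramer's rule gives an integer vector $\lambda^i\ge0$ orthogonal to $\Lambda_I$, with $\lambda^i_i\ge1$ and $\|\lambda^i\|_1\le(r+1)\Theta$. Take $\lambda=\sum_i\lambda^i$. ∎

## 3. A robust certificate of infeasibility

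We shift slacks by $1/2$ so that they never vanish. An integer vector $v$ is nonnegative exactly when $v+\frac12\mathbf 1$ is.

**Lemma 6.** Let $k\le N$, let $\Lambda\subseteq\mathbb Z^k$ be a lattice of rank at most $r$, and let $\lambda\in\mathbb Z^k_{>0}$ be orthogonal to $\Lambda$. Let $s^0\in(\mathbb Z+\frac12)^k$, and suppose that $\mathcal A=s^0+\Lambda$ contains no nonnegative vector.

Then there are $s_1,\dots,s_N\in\mathcal A$, with $\|s_j\|_\infty\le4\lambda\cdot|s^0|$, that have the following property. If $\beta\in\mathbb R^k$ and for every $j$ there is $d_j\in M\Lambda$ with
$$|\beta-d_j|\le\varepsilon|s_j|,\tag{2}$$
then $\mathcal A+\beta$ contains no nonnegative vector.

*Proof.* Split $\mathcal A$ into cosets of $2\Lambda$, called *classes*. There are at most $N$ classes, and the midpoint of two points in the same class lies in $\mathcal A$.

A *weighting* $w$ assigns a vector $w_\rho\in\mathbb R^k_{>0}$ to each class $\rho$. For an integer $\ell\ge0$, let $S(w,\ell)$ be the set of pairs $(a,\beta)\in\mathcal A\times\mathbb R^k$ such that

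- $a+\beta\ge0$, and
- for **every** class $\rho$ there is $d\in2^\ell\Lambda$ with $|\beta-d|\le\varepsilon w_\rho$.

The *value* of a pair is $t=a+\beta$, and its *class* is the class of $a$. Let $R(w,\ell)$ be the set of classes of pairs in $S(w,\ell)$. Three facts follow directly from the definition.

- **(F1)** $S(w,\ell)$ can only shrink when $w$ decreases or $\ell$ increases.
- **(F2)** The midpoint of two pairs of the same class in $S(w,\ell+1)$ lies in $S(w,\ell)$.
- **(F3)** If a pair in $S(w,\ell)$ has value $t$ and $\rho$ is any class, then some $s\in\mathcal A$ satisfies $|s-t|\le\varepsilon w_\rho$. (Take $s=a+d$.)

Call $(w,\ell)$ *good* if both of the following hold.

- **(G1)** For every class $\rho$, some $s\in\mathcal A$, of any class, satisfies $|s|\le w_\rho$.
- **(G2)** Every pair of class $\rho$ in $S(w,\ell)$ has value at most $w_\rho/2$.

Call $(w,\ell)$ *tight* if, for every $\rho\in R(w,\ell)$ and every $i\in[k]$, some pair of class $\rho$ in $S(w,\ell)$ has $t_i>w_{\rho,i}/4$.

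We will construct a good $(w,NT)$ with $S(w,NT)=\emptyset$.

**Step 1: a good starting point.** Put $\gamma=4\lambda\cdot|s^0|$ and $w^0_{\rho,i}=\gamma/\lambda_i$. Then $s^0$ witnesses (G1). Let $t$ be the value of a pair in $S(w^0,0)$, and take $s$ from (F3). Since $t\ge0$ and $\lambda\cdot s=\lambda\cdot s^0$,
$$\lambda_it_i\le\lambda\cdot t\le\lambda\cdot s^0+\varepsilon k\gamma\le\gamma/2.$$
So $(w^0,0)$ is good.

**Step 2: if $(w,\ell)$ is good, then $(w',\ell)$ is good and tight for some $w'\le w$.** Suppose tightness fails at $\rho\in R(w,\ell)$ and coordinate $i$. Obtain $w'$ by halving the single entry $w_{\rho,i}$. Then (G2) still holds, by (F1) and the failure of tightness.

For (G1), take a pair of class $\rho$ in $S(w,\ell)$. Its value satisfies $0\le t\le w'_\rho/2$. By (F3), some $s\in\mathcal A$ has
$$|s|\le t+\varepsilon w_\rho\le\left(\tfrac12+2\varepsilon\right)w'_\rho\le w'_\rho.$$
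So $(w',\ell)$ is good. Repeat this operation as long as tightness fails. The process ends, because (G1) forces every weight to be at least $1/2$.

**Step 3: if $(w,\ell+T)$ is tight and $R(w,\ell+T)\neq\emptyset$, then $R(w,\ell+T)\subsetneq R(w,\ell)$.** Suppose instead that both sets equal $R$. For each $\rho\in R$ and $i\in[k]$, fix a pair $g_{\rho,i}\in S(w,\ell+T)$ of class $\rho$ whose value exceeds $w_{\rho,i}/4$ in coordinate $i$.

We build a sequence $h_j\in S(w,\ell+T-j)$, starting from any $h_0\in S(w,\ell+T)$. For $j\le T$, the class $\rho$ of $h_j$ belongs to $R(w,\ell)=R$. Suppose this is the $i$th occurrence of $\rho$ among the classes of $h_0,\dots,h_j$. If $i=k+1$, stop. Otherwise set
$$h_{j+1}=\tfrac12(h_j+g_{\rho,i}).$$
If we have not stopped at $h_j$, then $j+1\le kN\le T$. So (F1) and (F2) give $h_{j+1}\in S(w,\ell+T-j-1)$.

The sequence therefore stops at some $j\le T$. Let $\rho$ be the class of $h_j$. The pair $h_j$ is a convex combination of pairs with nonnegative values, and each of $g_{\rho,1},\dots,g_{\rho,k}$ has coefficient at least $2^{-T}$ in it. Its value $t$ thus satisfies
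$$t_i>2^{-T}w_{\rho,i}/4=\varepsilon w_{\rho,i}\qquad\text{for all }i.$$
By (F3), $\mathcal A$ contains a positive vector, a contradiction.

**Step 4: conclusion.** If $(w^j,jT)$ is good, then $(w^j,(j+1)T)$ is good by (F1). Step 2 gives $w^{j+1}\le w^j$ such that $(w^{j+1},(j+1)T)$ is good and tight.

Put $R_j=R(w^j,jT)$. By (F1) these sets are nested. If $R_{j+1}\ne\emptyset$, then Step 3 gives
$$R_{j+1}\subsetneq R(w^{j+1},jT)\subseteq R_j.$$
Since $|R_0|\le N$, we get $R_N=\emptyset$, and so $S(w^N,NT)=\emptyset$.

By (G1), choose for each class $\rho$ a point $s_\rho\in\mathcal A$ with $|s_\rho|\le w^N_\rho\le\gamma\mathbf 1$. List these points as $s_1,\dots,s_N$, with repetitions if necessary. If $\beta$ satisfied (2) and $a+\beta\ge0$ for some $a\in\mathcal A$, then $(a,\beta)$ would belong to the empty set $S(w^N,NT)$. ∎

## 4. Proof of Theorem 1

Using the Hermite normal form, compute in polynomial time a matrix $V\in\mathbb Z^{m\times r}$ with $V\mathbb Z^r=W\mathbb Z^n$. Then $\Lambda_I=V_I\mathbb Z^r$. Testing whether a given scenario is bad is now an integer program in $r$ variables.

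**Blocks.** Put $\Gamma=4Nr(r+1)\Theta^2$. Partition $(\mathbb Z+\frac12)\cap[0,\Gamma]$ greedily into *blocks*: the block starting at $a$ contains all elements in $[a,(1+\varepsilon)a]$. The negatives of these sets are also blocks. The number of blocks is
$$J=O(\varepsilon^{-1}\log\Gamma)=2^{2^{O(r)}}\log\Delta.$$
Two numbers $s,s'$ in the same block satisfy $|s'-s|\le\varepsilon|s|$.

**Types.** Fix a set $I$ of $k$ rows, with $1\le k\le N$. A *configuration* is a tuple $(c,x_1,\dots,x_N)\in\mathbb Z^I\times(\mathbb Z^r)^N$. Its slack vectors are
$$s_j=c+\tfrac12\mathbf 1-V_Ix_j.$$
A *pattern* assigns a block to each of the $kN$ slack coordinates. It is *realizable* if some real tuple $(c,x_1,\dots,x_N)$ puts every slack coordinate in the convex hull of its assigned block. A *type* consists of $I$, a realizable pattern, and a residue modulo $M$ for each coordinate of each $x_j$.

To count patterns, separate consecutive blocks by integers. Setting a slack coordinate equal to a separator defines a hyperplane in $\mathbb R^{k+rN}$, and there are at most $kNJ$ such hyperplanes. Points realizing different patterns lie in different regions of this arrangement. So the number of realizable patterns is at most
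$$(kNJ+1)^{k+rN}\le 2^{2^{O(r)}}(\log\Delta)^{(r+1)2^r}.$$
The same bound holds for patterns on any initial segment of the slack coordinates. We can therefore list all realizable patterns by extending them one coordinate at a time, testing each extension by linear programming. The overhead is a factor $2^{2^{O(r)}}L^{O(1)}$.

There are at most $m^N$ choices of $I$, and $M^{rN}=2^{2^{O(r)}}$ choices of residues. The number of types is thus at most
$$2^{2^{O(r)}}m^{2^r}(\log\Delta)^{(r+1)2^r}.\tag{3}$$

**The algorithm.** For each type:

1. Search for a scenario $z$ and a configuration of this type such that $b(z)_i<c_i+1$ for all $i\in I$. This condition says that $\lfloor b(z)\rfloor_I\le c$.
2. If a solution is found, test whether its scenario is bad. If it is, output it and stop.

If no bad scenario is found, answer "resilient".

**Running time.** The search in step 1 is an integer linear program. Residues are imposed by substitution, and strict inequalities are removed by clearing denominators. The program has at most $p+(r+1)2^r$ variables and length $2^{O(r)}L^{O(1)}$. Both steps together take time $2^{2^{O(r)}}p^{O(p)}L^{O(1)}$. Multiplying by (3) gives (1).

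**Correctness.** Any scenario that is output is bad. Conversely, let $z^*$ be a bad scenario. Apply Lemma 5 to $\lfloor b(z^*)\rfloor$ to obtain $I,c,\sigma,\lambda$. Apply Lemma 6 to $\Lambda_I$ and $s^0=\sigma+\frac12\mathbf 1$. Since $4\lambda\cdot|s^0|\le\Gamma$, this gives points
$$s_j=c+\tfrac12\mathbf 1-V_Ix_j,\qquad x_j\in\mathbb Z^r,\qquad\|s_j\|_\infty\le\Gamma.$$
So the configuration $(c,x_1,\dots,x_N)$ has a type. Together with $z^*$, it shows that the search for this type succeeds.

Let $(z',c',x'_1,\dots,x'_N)$ be the solution that the search actually returns, with slack vectors $s'_j$. Put $\beta=c'-c$ and $d_j=V_I(x'_j-x_j)$. The residues agree, so $d_j\in M\Lambda_I$. The patterns agree, so
$$|\beta-d_j|=|s'_j-s_j|\le\varepsilon|s_j|.$$
By Lemma 6, $c'+\frac12\mathbf 1+\Lambda_I$ contains no nonnegative vector. Thus $c'$ is infeasible. Since $\lfloor b(z')\rfloor_I\le c'$, the scenario $z'$ is bad, and step 2 detects this.

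**The second bound.** Enumerate all nonempty $I$ with $|I|\le\mu$ and all $\sigma\in\{-1,\dots,r\Theta-1\}^I$. There are $m^\mu(r\Delta)^{O(r\mu)}$ choices. For each infeasible $\sigma$, search for a scenario $z$ and a vector $x\in\mathbb Z^r$ with $\lfloor b(z)\rfloor_I\le\sigma+V_Ix$. Every scenario found is bad. By Lemma 5, some search succeeds whenever a bad scenario exists. Each search has $p+r$ variables, which gives the stated time. ∎

Both algorithms access $Q$ only through integer feasibility searches. They therefore also apply to convex sets $Q$ in the oracle model of [1].

## 5. Lower bounds with small coefficients

We prove Theorem 3(a)–(c). Auxiliary notation from Sections 2–4 is no longer in force.

We use a standard device. Suppose all variables have explicit bounds, $\psi$ is an affine function with $|\psi|\le U$, and $\omega$ is a vector of 0/1 variables. Then the condition "if $\omega=\bar\omega$ then $\psi\le0$" is the single row $\psi\le U\cdot\operatorname{dist}(\omega,\bar\omega)$, where the Hamming distance is affine in $\omega$. In particular, the product of a 0/1 variable and a bounded variable can be expressed with $O(1)$ variables and rows.

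We reduce from the W[1]-complete problem Clique [6]. Let the graph have $\nu\ge4$ vertices, and let $2\le k\le\nu$ be the clique size. We will choose positive integers $h,\ell$ with $\log\nu\le h\ell=O(\log\nu)$. Put $R=2^\ell$, and add isolated vertices so that the vertex set is $\{0,\dots,R-1\}^h$.

**Scenarios.** For each *position* $(i,j)\in[k]\times[h]$ there are two scenario variables, with $0\le u_{ij}\le R-1$ and $0\le v_{ij}\le R^2$. So $p=2kh$. For a vertex $a$, define the following affine function of the scenario:
$$\phi_i(a)=\sum_{j=1}^h\left(v_{ij}-2a_ju_{ij}+a_j^2\right).$$
Besides the bounds, $Q$ has these constraints:

- $v_{ij}\ge2\alpha u_{ij}-\alpha^2$ for all $\alpha\in\{0,\dots,R-1\}$. On integer points, this says $v_{ij}\ge u_{ij}^2$.
- $\phi_i(a)+\phi_{i'}(a')\ge1$ whenever $i<i'$ and the vertices $a,a'$ are equal or nonadjacent.

Call a point *exact* if $v_{ij}=u_{ij}^2$ at every position. At an exact point, $\phi_i(a)=\|u_i-a\|_2^2$, where $u_i=(u_{i1},\dots,u_{ih})$. Hence an exact scenario exists if and only if the graph has a $k$-clique.

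We build an inner system that is feasible precisely when the scenario is not exact. The instance is then resilient if and only if there is no $k$-clique.

**Selecting a position.** Use $O(\log(kh))$ variables with values in $\{0,1\}$ to spell an index smaller than $kh$. Conditional equations copy the pair at that position into variables $u\in[0,R-1]$ and $v\in[0,R^2]$. This takes $O(kh)$ rows. It remains to express $v\ne u^2$, which we do in two ways.

**Test I.** Impose $v\ge2\alpha u-\alpha^2+1$ for all $\alpha\in\{0,\dots,R-1\}$. This says $v>u^2$, which here is equivalent to $v\ne u^2$.

**Test II.** Let $P=O(\ell^2)$ be the $(2\ell+1)$st prime. Require integers $q,\rho,\tau,y,y'$ with
$$u=qy+\rho,\qquad v=\rho u+qy'+\tau,$$
$$2\le q\le P,\qquad0\le\rho<q,\qquad1\le\tau<q,\qquad|y|,|y'|\le PR^2.$$
These conditions imply $v-u^2\equiv\tau\not\equiv0\pmod q$.

Conversely, suppose $v\ne u^2$. Since $|v-u^2|\le2^{2\ell}$, this difference has at most $2\ell$ prime factors. So some prime $q\le P$ does not divide it, and division with remainder gives the other four integers.

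To linearize the three products, write $q$ and $\rho$ in binary. Test II then has $O(\log(2\ell))$ variables and rows, with coefficients of absolute value $2^{O(\ell)}$.

With either test, the instance is built in polynomial time and all its numbers are integers bounded by $\nu^{O(1)}$. So it has polynomial size in unary.

**Proof of (c).** Take $h=1$, $\ell=\lceil\log\nu\rceil$ and Test I. Then $n+p=O(k)$, so an algorithm as in (c) would put Clique in FPT.

For the other two parts, note that for $0<\gamma<1$ and $F\ge1$,
$$F\cdot(\log\nu)^{1-\gamma}\le F^{1/\gamma}+\log\nu.\tag{4}$$
This follows by distinguishing whether $(\log\nu)^\gamma\ge F$.

**Proof of (a).** Take $h=1$, $\ell=\lceil\log\nu\rceil$ and Test II. Then $\kappa\le C(k+\log\log\nu)$ for an absolute constant $C$. By (4),
$$2^{\kappa/(2C)}\le2^{k/2}(\log\nu)^{1/2}\le2^k+\log\nu.$$
So even an algorithm with running time $2^{2^{\kappa/(2C)}}L^{O(1)}$ would solve Clique in time $2^{2^k}\nu^{O(1)}$.

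**Proof of (b).** Take $h=\ell=\lceil\sqrt{\log\nu}\,\rceil$ and Test II. There are $O(\log(k\ell))$ inner variables, and their coefficients have $O(\ell+\log k)$ bits.

For each inner variable $x=x^{(0)}$, add a chain of variables $x^{(j+1)}=2x^{(j)}$ of that length, and expand every coefficient of $x$ in binary. Now $\Delta=2$ and $\kappa=O(k\ell\log\ell)$. For $0<\delta<1$,
$$\kappa^{2-\delta}=O\!\left(k^2(\log\nu)^{1-\delta/4}\right).$$
By (4), an algorithm as in (b) would put Clique in FPT. ∎

## 6. Lower bounds with binary coefficients

In **Exact Cover** we are given nonempty subsets of $[\nu]$ and an integer $2\le k\le\nu$. We ask whether exactly $k$ of the sets partition $[\nu]$. This problem contains Exact Cover by 3-Sets, so it is NP-hard [10]. It also contains Perfect Code, so it is W[1]-hard with parameter $k$ [6].

**Proposition 7.** An Exact Cover instance can be transformed in polynomial time into an ILP Resiliency instance that is resilient if and only if there is no exact cover with $k$ sets. The instance has $p=1$, $Q=[0,H-1]$ for an integer $H\ge1$, and $n+m=O(\log k)$. All its data are integers, and all variables have explicit bounds.

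Theorem 3(d) follows at once. So does Theorem 3(e), since on these instances $L^{2^{o(\kappa)}}=L^{k^{o(1)}}$.

*Proof.* **A sum problem.** Name the sets $S_2,\dots,S_t$, where $t\ge2$, and choose $K=2^h$ with $k\le K<2k$. Put
$$a_1=0,\qquad a_i=1+\sum_{e\in S_i}(K+1)^e\quad(2\le i\le t),\qquad a^*=k+\sum_{e=1}^{\nu}(K+1)^e.$$
Adding $K$ of the numbers $a_i$ causes no carries in base $K+1$. So an exact cover with $k$ sets exists if and only if $a^*$ is a sum of $K$ of the $a_i$, with repetitions allowed.

Let $R$ be the least power of two exceeding $2(K+1)^{\nu+1}$. Then $2a^*$ and twice any such sum lie in $[0,R)$.

**Storing the numbers in a planar lattice.** Set $q_0=0$, $q_1=1$, and $q_{i+1}=\gamma_iq_i-q_{i-1}$ for $1\le i\le t$. Choose the integers $\gamma_i\in[2,R+1]$ successively so that
$$q_i\equiv2a_i+1\pmod R\quad(1\le i\le t),\qquad q_{t+1}\equiv2\pmod R.$$
This is possible because each of $q_1,\dots,q_t$ is odd, and hence invertible modulo $R$.

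Define also $\rho_{t+1}=0$, $\rho_t=1$, and $\rho_{i-1}=\gamma_i\rho_i-\rho_{i+1}$. Since every $\gamma_i\ge2$, the $q_i$ strictly increase and the $\rho_i$ strictly decrease. All these numbers have polynomial bit length.

The vectors $g_i=(q_i,\rho_i)$ satisfy $g_{i-1}+g_{i+1}=\gamma_ig_i$. Hence all consecutive pairs $g_i,g_{i+1}$ are bases of one lattice $G$. Comparing the determinants of the first and last pairs gives $\rho_0=q_{t+1}=:P$. Thus
$$G=\{(q,\rho)\in\mathbb Z^2:\rho\equiv\rho_1q\pmod P\}.$$
Put $E=P-1$. Then $E\ge q_t\ge2$ and $E\equiv1\pmod R$, so $E>R$.

*Claim.* An integer $q\in[1,E]$ lies outside $\{q_1,\dots,q_t\}$ if and only if there are integers $\rho,q',\rho'$ with
$$(q,\rho),(q',\rho')\in G,\qquad1\le q'\le q-1,\qquad0\le\rho'\le\rho\le P-1.\tag{5}$$

*Proof of the claim.* The cones spanned by consecutive $g_i$ cover the nonnegative quadrant. So every point of $G$ in that quadrant is a nonnegative integer combination of two consecutive $g_i$. If its first coordinate lies in $[1,E]$, then $g_{t+1}$ does not occur in this combination, and $g_0$ does not occur alone. The point is therefore coordinatewise at least some $g_j$ with $1\le j\le t$.

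There is a unique $\rho\in[0,P-1]$ with $(q,\rho)\in G$. If $q$ is none of the $q_i$, take $(q',\rho')$ to be such a $g_j\le(q,\rho)$. If $q=q_i$, then $\rho=\rho_i$. In that case (5) would give $g_j\le(q',\rho')$ with $q_j<q_i$ and $\rho_j\le\rho_i$, contradicting monotonicity. This proves the claim.

Condition (5) is a linear system with $O(1)$ rows and $O(1)$ bounded integer variables.

**Scenarios.** Encode a tuple $(y_0,\dots,y_{K-1})\in[1,E]^K$ by the integer
$$Y=\sum_j(y_j-1)E^j\in[0,E^K).$$
Since $E\equiv1\pmod R$, a tuple with entries $y_j=q_{i_j}$ has $Y\equiv2\sum_ja_{i_j}\pmod R$. So an exact cover with $k$ sets exists if and only if some $Y\equiv2a^*\pmod R$ encodes a tuple with all entries in $\{q_1,\dots,q_t\}$.

The candidates are $Y=2a^*+Rz$ for $0\le z\le H-1$, where $H=\lceil(E^K-2a^*)/R\rceil$. These values of $z$ are the scenarios.

**The inner system.** Set $Y_h=2a^*+Rz$. For $j=h,\dots,1$, require
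$$Y_j=X_j+E^{2^{j-1}}X'_j,\qquad0\le X_j,X'_j<E^{2^{j-1}},\qquad Y_{j-1}\in\{X_j,X'_j\}.$$
The last condition uses one 0/1 variable. The possible values of $Y_0$ are exactly the $K$ digits of $Y$ in base $E$. Finally, impose (5) with $q=Y_0+1$.

This system is feasible if and only if some entry of the tuple lies outside $\{q_1,\dots,q_t\}$. So a bad scenario exists if and only if an exact cover with $k$ sets exists. The system has $O(h)=O(\log k)$ variables and rows, and all its numbers have polynomial bit length. ∎

## 7. The Frobenius problem: proof of Theorem 4

For positive integers $a_1,\dots,a_n$ (the *coins*) with greatest common divisor $1$, let $\mathrm{Fr}$ be the largest integer that is not a nonnegative integer combination of them.

**Upper bound.** We have $\mathrm{Fr}<\theta$ if and only if every integer $z\ge\theta$ admits an integer $x\ge0$ with $a\cdot x=z$. This is a resiliency instance with $r=n$, $m=n+2$ and $p=1$. Since $\mathrm{Fr}<(\max_ia_i)^2$, binary search with Theorem 1 takes time $L^{2^{O(n)}}$.

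**Lower bounds.** We convert the instance of Proposition 7, in polynomial time, into $O(\log k)$ coins and a threshold.

*Step 1: one equation.* Regard $z$ as a variable $x_1\in[0,H-1]$. Shift the other variables to be nonnegative, and add slack variables. This gives equations $e_i\cdot x=f_i$ over $x\in\mathbb Z^d_{\ge0}$, with $d=O(\log k)$. All variables are bounded, so with one further slack variable we may also require $\mathbf 1\cdot x=U$ for a suitable integer $U\ge1$. The instance is resilient if and only if every $z\in[0,H-1]$ occurs as $x_1$ in some solution.

We aggregate the equations in the standard way. Choose an integer $\zeta>\max_i(U\|e_i\|_\infty+|f_i|)$, and put $e=\sum_i\zeta^ie_i$ and $f=\sum_i\zeta^if_i$. Choose an integer $\eta>(U+1)\|e\|_\infty+|f|$, and put
$$\alpha=\eta\mathbf 1+e>0,\qquad\tau=\eta U+f>0.$$
For integer $x\ge0$, the choice of $\eta$ gives $\alpha\cdot x>\tau$ if $\mathbf 1\cdot x>U$, and $\alpha\cdot x<\tau$ if $\mathbf 1\cdot x<U$. So $\alpha\cdot x=\tau$ forces $\mathbf 1\cdot x=U$, and hence $\sum_i\zeta^i(e_i\cdot x-f_i)=0$. Each bracket has absolute value less than $\zeta$, so each vanishes. The whole system is therefore equivalent to $\alpha\cdot x=\tau$.

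*Step 2: covering a cyclic group.* Put $J=\tau+1$, $D=HJ$ and $C=D\tau$. Consider the following items, each available in unlimited supply.

| Item | Residue modulo $D$ | Cost |
|---|---|---|
| $1$ | $\alpha_1+J$ | $D\alpha_1$ |
| $j=2,\dots,d$ | $\alpha_j$ | $D\alpha_j$ |
| first filler | $1$ | $D+1$ |
| second filler | $J$ | $1$ |

We claim that the instance is resilient if and only if every residue modulo $D$ can be reached at total cost at most $C$.

Write a residue as $\sigma+Jz$, with $0\le\sigma\le\tau$ and $0\le z<H$. If $\sigma<\tau$, the fillers reach it at cost at most $(\tau-1)(D+1)+H-1\le C$.

Suppose $\sigma=\tau$. Consider a multiset that reaches this residue, with $x_j$ copies of item $j$ and with $y,y'$ copies of the two fillers. Reducing modulo $J$ shows that $\alpha\cdot x+y\ge\tau$. The cost is $D(\alpha\cdot x+y)+y+y'$. It is at most $C$ exactly when $y=y'=0$ and $\alpha\cdot x=\tau$. Any solution of $\alpha\cdot x=\tau$ has $0\le x_1<H$ and reaches the residue $\tau+Jx_1$. So $\tau+Jz$ can be reached at cost at most $C$ exactly when some solution has $x_1=z$. This proves the claim.

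*Step 3: the coins.* Let $\Omega=D(C+1)$. Take the coin $D$. For each item with cost $\chi$ and reduced residue $\varrho\in[0,D)$, take the coin $\Omega\chi+\varrho$. These are at most $d+3$ coins, and the first filler makes their greatest common divisor $1$.

A multiset of items of cost at most $C$ has at most $C$ members. Its coin value is therefore at most $\Omega C+DC<\Omega(C+1)$. A multiset of larger cost has coin value at least $\Omega(C+1)$.

Since $D$ is a coin, $\mathrm{Fr}+D$ is the maximum, over residue classes modulo $D$, of the least representable number in the class [3]. Hence the instance is resilient if and only if
$$\mathrm{Fr}<\Omega(C+1)-D.$$
Both lower bounds now follow from Proposition 7, exactly as for Theorem 3(d) and (e). ∎

## References

1. E. Bach, F. Eisenbrand, T. Rothvoss, R. Weismantel. Forall-exist statements in pseudopolynomial time. SODA 2025; arXiv:2311.07214.
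2. D. E. Bell. A theorem concerning the integer lattice. *Stud. Appl. Math.* 56 (1977).
3. A. Brauer, J. E. Shockley. On a problem of Frobenius. *J. Reine Angew. Math.* 211 (1962).
4. L. Cai, D. Juedes. On the existence of subexponential parameterized algorithms. *J. Comput. Syst. Sci.* 67 (2003).
5. J. Crampton, G. Gutin, M. Koutecký, R. Watrigant. Parameterized resiliency problems. arXiv:1605.08738.
6. R. G. Downey, M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141 (1995).
7. J.-P. Doignon. Convexity in cristallographical lattices. *J. Geom.* 3 (1973).
8. F. Eisenbrand, G. Shmonin. Parametric integer programming in fixed dimension. *Math. Oper. Res.* 33 (2008).
9. M. J. Fischer, M. O. Rabin. Super-exponential complexity of Presburger arithmetic. *SIAM–AMS Proc.* 7 (1974).
10. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
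11. A. C. Hayes, D. G. Larman. The vertices of the knapsack polytope. *Discrete Appl. Math.* 6 (1983).
12. R. Kannan. Minkowski's convex body theorem and integer programming. *Math. Oper. Res.* 12 (1987).
13. R. Kannan. Test sets for integer programs, ∀∃ sentences. In *Polyhedral Combinatorics*, DIMACS Series 1, 1990.
14. R. Kannan. Lattice translates of a polytope and the Frobenius problem. *Combinatorica* 12 (1992).
15. H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8 (1983).
16. S. Matsubara. The computational complexity of the Frobenius problem. arXiv:1602.05657.
17. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
18. D. Nguyen, I. Pak. Short Presburger arithmetic is hard. FOCS 2017; arXiv:1708.08179.
19. T. Rothvoss. A note on the $\Sigma_2^P$-completeness of the Frobenius number. arXiv:2608.30036.
20. H. E. Scarf. An observation on the structure of production sets with indivisibilities. *Proc. Natl. Acad. Sci. USA* 74 (1977).
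21. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
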